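\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{set}[thm]{Setting}

\def\C{{\mathbf C}}
\def\Z{{\mathbf Z}}
\def\al{\widetilde\alpha}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{The minimal exponent and the collision of critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an isolated hypersurface singularity in $n$ variables with minimal exponent $\al$. We show that in every deformation of $f$, the Hessian at a critical point is bounded below by a constant times the $(n-2\al)$-th power of the distance from its critical value to the other ones. A similar estimate holds for any cluster of critical points. The exponent is optimal whenever $\al$ is computed by weights after stabilization. For these singularities we get a formula for $\al$ that involves only orders of vanishing along arcs.
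\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}

The \emph{minimal exponent} $\al(f)$ of a singular holomorphic germ $f\colon(\C^n,0)\to(\C,0)$ is the smallest $\alpha$ such that $-\alpha$ is a root of $b_f(s)/(s+1)$, where $b_f$ is the Bernstein--Sato polynomial \cite{Sai94}. The number $\min\{\al(f),1\}$ is the log canonical threshold, so it can be computed from orders of vanishing. Lichtin \cite{Lic} asked whether the usual formula on a log resolution also computes $\al(f)$, and Koll\'ar \cite{Kol} pointed out that its value depends on the resolution. The birational description of Chen and Musta\c{t}\u{a} \cite{CM} uses higher direct images of sheaves of logarithmic forms.

The behavior of the minimal exponent under restriction to a hypersurface is well understood. One has the Restriction Theorem \cite{MP}, Teissier's inequality \cite{Loe,DM}, and Chen's Inversion of Adjunction \cite{Che}. These results bound the minimal exponent of the total space of a deformation from below. Upper bounds are much scarcer: as noted in \cite{Mus}, the available ones come from the multiplicity and from weights.

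Here we use the total space of a deformation to show that $\al(f)$ controls the way in which critical points collide. Every deformation then gives an elementary upper bound for $\al(f)$.

\begin{set}\label{set}
The germ $f\colon(\C^n,0)\to(\C,0)$ has an isolated critical point with Milnor number $\mu\geq2$. We put
\[
c(f):=n-2\al(f).
\]
A \emph{deformation} of $f$ is a germ $F\in\C\{x,t\}$ with $F(x,0)=f(x)$. After replacing $t$ by a power, we always assume that the critical points of $F(\cdot,t)$ near the origin are holomorphic arcs $p=p(t)$. We write $u_p(t):=F(p(t),t)$ for the critical values. For a non-empty proper subset $C$ of these arcs, let
\[
\delta(C):=\max\{\ord_t(u_p-u_{p'})\mid p\in C,\ p'\notin C\}.
\]
We only consider subsets with $\delta(C)<\infty$.
\end{set}

The algebra $A:=\C\{x,t\}/(\partial_{x_1}F,\dots,\partial_{x_n}F)$ is local, while $A[t^{-1}]$ is a product of local algebras indexed by the critical arcs. Let $e_C\in A[t^{-1}]$ be the idempotent corresponding to $C$. Its \emph{pole order} $h(C)$ is the least integer $h$ with $t^he_C\in A$.

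\begin{thm}\label{thm:main}
In Setting~\ref{set}, we have
\[
h(C)\leq\big(n-2\al(f)\big)\,\delta(C).
\]
In particular, if $p$ is a critical arc along which $\Hess F:=\det(\partial_{x_i}\partial_{x_j}F)$ is not identically zero, then
\begin{equation}\label{eq:hess}
\ord_t\Hess F(p(t),t)\leq\big(n-2\al(f)\big)\cdot\max_{p'\neq p}\ord_t(u_p-u_{p'}).
\end{equation}
\end{thm}

For comparison, Lagrange interpolation gives \eqref{eq:hess} with the constant $\mu-1$. The constant $c(f)$ is smaller than $n$, whatever the Milnor number is.

To discuss optimality, we introduce two invariants. The first is
\[
\kappa(f):=\sup_{F,\,p}\frac{\ord_t\Hess F(p(t),t)}{\delta(\{p\})},
\]
where $F$ runs over all deformations of $f$ and $p$ runs over the arcs for which both terms are finite. For the second, consider a stabilization $f+z_1^2+\dots+z_k^2$ with $k\geq0$, any system of holomorphic coordinates on $(\C^{n+k},0)$, and positive weights $w_1,\dots,w_{n+k}$ for which every monomial of the stabilization has weight at least $1$. Let $\nu(f)$ be the infimum of $\sum_iw_i-k/2$ over all these choices.

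\begin{thm}\label{thm:sharp}
For every $f$ as in Setting~\ref{set}, we have
\[
n-2\nu(f)\leq\kappa(f)\leq n-2\al(f).
\]
In particular, the formula
\begin{equation}\label{eq:formula}
\al(f)=\inf_{F,\,p}\left(\frac n2-\frac{\ord_t\Hess F(p(t),t)}{2\max_{p'\neq p}\ord_t(u_p-u_{p'})}\right)
\end{equation}
holds for semi-quasihomogeneous germs, for convenient Newton non-degenerate germs, for all germs in two variables, for sums of such germs in disjoint sets of variables, and for every germ stably equivalent to one of these.
\end{thm}

The hypersurface defined by $f$ has $k$-Du Bois singularities if and only if $\al(f)\geq k+1$, and $k$-rational singularities if and only if $\al(f)>k+1$; see \cite{Che} and the references there. For the germs listed in Theorem~\ref{thm:sharp}, these conditions are therefore equivalent to $\kappa(f)\leq n-2k-2$ and to $\kappa(f)<n-2k-2$, respectively. For arbitrary $f$, they imply these inequalities.

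Theorem~\ref{thm:main} gives an estimate that is uniform in any number of parameters. If $C$ is a non-empty proper subset of the critical points of a function $P$, let $\gap(C)$ be the distance between the values of $P$ on $C$ and its values at the remaining critical points.

\begin{cor}\label{cor:uniform}
Let $f$ be as in Setting~\ref{set}, and let $F(x,y)$ and $g(x,y)$ be holomorphic near the origin of $\C^n\times\C^l$, with $F(x,0)=f(x)$. There is a constant $K$ such that, for all small $y$ and every set $C$ of critical points of $F(\cdot,y)$ near the origin with $\gap(C)>0$,
\[
\left|\sum_{p\in C}\Res_p\frac{g\,dx}{\partial_{x_1}F\cdots\partial_{x_n}F}\right|\leq K\cdot\gap(C)^{\,2\al(f)-n}.
\]
\end{cor}

\begin{cor}\label{cor:poly}
Let $f$ be a form of degree $d\geq3$ in $n$ variables with an isolated critical point. There is $K>0$ such that, for every polynomial $P$ with leading form $f$ and every non-degenerate critical point $p$ of $P$,
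\[
|\Hess P(p)|\geq K^{-1}\cdot\gap(\{p\})^{\,n(d-2)/d}.
\]
No other exponent has this property.
\end{cor}

The closest earlier results concern a single germ. Brian\c{c}on and Skoda \cite{BS} showed that $f^n$ lies in the Jacobian ideal of $f$. Its nilpotency order modulo this ideal was related to the monodromy and the spectrum by Scherk \cite{Sch} and Varchenko \cite{Var81}, and was bounded in terms of $n-2\al(f)$ in \cite{JKSY}. Theorem~\ref{thm:main} is a counterpart for deformations, in which $n-2\al(f)$ appears without rounding. For quasihomogeneous $f$, this number is the conformal dimension of the associated Frobenius manifold \cite{Her}, and it is the exponent suggested by homogeneity. Theorem~\ref{thm:sharp} also recovers, for isolated singularities, the weighted upper bound of \cite[Proposition~2.1]{CDM}.

These results fall short of a formula for every singularity. The inequality ``$\leq$'' in \eqref{eq:formula} is proved for all isolated singularities, but we prove equality only when $\nu(f)=\al(f)$.

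\begin{question}
Does \eqref{eq:formula} hold for every isolated hypersurface singularity with $\mu\geq2$?
\end{question}

\subsection{Outline}
Section~\ref{sec:bg} collects the facts that we use and proves a nilpotency lemma for $\mu$-constant families. In Section~\ref{subsec:red}, base change and Thom--Sebastiani powers reduce Theorem~\ref{thm:main} to an estimate with an error term (Theorem~\ref{thm:weak}). We prove that estimate by applying the lemma and the Restriction Theorem to the germs $F-\lambda t^M$. Adding a power of a coordinate in this way is a device of Iomdin, and is close to the deformations used in \cite{Loe,DM}. Theorem~\ref{thm:sharp} is proved by an explicit construction, and the corollaries by resolution of singularities.

\section{Background}\label{sec:bg}

\subsection{The minimal exponent}\label{subsec:me}
Let $G\colon(\C^m,0)\to(\C,0)$ have an isolated critical point. Write $J(G)$ for the ideal of its partial derivatives and $c(G)=m-2\al(G)$. If $m\geq2$, then for a holomorphic $m$-form $\omega$ and a flat family of $(m-1)$-cycles $\gamma(s)$ in the Milnor fibers $\{G=s\}$, there is a convergent expansion
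\begin{equation}\label{eq:period}
\int_{\gamma(s)}\frac{\omega}{dG}=\sum_{\beta,\,j}a_{\beta,j}\,s^{\beta-1}(\log s)^j.
\end{equation}
The \emph{order} of $\omega$ is the least $\beta$ that occurs for some $\gamma$. We use the following known results.
\begin{enumerate}
\item[(a)] Every form has order at least $\al(G)$, which is the smallest spectral number of $G$ \cite{Mal,Var81}.
\item[(b)] The spectral numbers are the jumps of the filtration induced by the order on $\Omega^m/dG\wedge\Omega^{m-1}$, and they are symmetric about $m/2$ \cite{Var81,SS}. Hence $c(G)\geq0$, and if $g\,dx$ has order greater than $m-\al(G)$, then $g\in J(G)$.
\item[(c)] (Thom--Sebastiani) For germs in disjoint sets of variables, $\al(G_1+G_2)=\al(G_1)+\al(G_2)$ \cite{SS,Sai94}. Thus $c$ is additive, and it does not change when we add squares of new variables.
\item[(d)] (Restriction Theorem) If $H$ is a smooth hypersurface through the origin and $G|_H\neq0$, then $\al(G)\geq\al(G|_H)$ \cite[Theorem~E]{MP}.
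\end{enumerate}
We apply (d) only when both germs have isolated critical points. By finite determinacy, the algebraic statement then covers holomorphic germs.

\subsection{The Jacobian algebra of a deformation}\label{subsec:alg}
We work in Setting~\ref{set}. Since $\partial_{x_1}F,\dots,\partial_{x_n}F,t$ is a regular sequence, $A$ is a free $\C\{t\}$-module of rank $\mu$. Let $\mu_p$ be the dimension of the factor of $A[t^{-1}]$ at the arc $p$. Multiplication by $g\in A$ has eigenvalues $g(p(t),t)$ with multiplicities $\mu_p$. By the chain rule, the eigenvalues of $\partial_tF$ are the derivatives $u_p'(t)$.

The sum of the Grothendieck residues is a $\C\{t\}$-linear map $\Res\colon A\to\C\{t\}$. The pairing $(g_1,g_2)\mapsto\Res(g_1g_2)$ is perfect modulo $t$ by local duality \cite[Chapter~5]{GH}, so it is perfect. If $\mu_p=1$, then
\[
\Res(e_{\{p\}}\,g)=\frac{g(p(t),t)}{\Hess F(p(t),t)}\qquad\text{for all } g\in A.
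\]
It follows that
\begin{equation}\label{eq:pole}
h(\{p\})=\ord_t\Hess F(p(t),t).
\end{equation}
Therefore \eqref{eq:hess} is a special case of the first assertion of Theorem~\ref{thm:main}.

\subsection{A preparation lemma}
The next lemma comes from Griffiths transversality along a $\mu$-constant family, in the form used by Varchenko \cite{Var82}. We include the argument.

\begin{lem}\label{lem:prep}
Let $U\subset\C$ be a non-empty open set. Suppose that the germs $G_\lambda=G+\lambda g\colon(\C^m,0)\to(\C,0)$, for $\lambda\in U$, have isolated critical points with the same Milnor number, and that $\al(G_\lambda)\geq a>0$. If $k>m-2a$ is an integer, then $g^k\in J(G_\lambda)$ for all $\lambda$ in a non-empty open subset of $U$.
\end{lem}

\begin{proof}
Adding two squares replaces $(m,a)$ by $(m+2,a+1)$ and does not change the Jacobian algebra. So we may assume that $a>1$ and $m\geq3$.

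As the Milnor number is constant, the origin is the only critical point of $G_\lambda$ in a ball that is locally independent of $\lambda$. Shrink $U$ to a small disc over which the family of hypersurfaces is Whitney regular along $\{0\}\times U$. We may then use one Milnor ball for all $\lambda$, and the Milnor fibers form a locally trivial fibration over $\{0<|s|<\eta\}\times U$ for some $\eta>0$.

Fix a flat family of cycles $\gamma(s,\lambda)$ and put
\[
I_j(s,\lambda):=\int_{\gamma(s,\lambda)}\frac{g^j\,dx}{dG_\lambda}=\frac1{2\pi i}\int_{T\gamma}\frac{g^j\,dx}{G_\lambda-s},
\]
where $T\gamma$ is the Leray tube. The tube can be kept fixed under small changes of $(s,\lambda)$, so
\begin{equation}\label{eq:trans}
\partial_sI_{j+1}=-\partial_\lambda I_j.
\end{equation}
The monodromy is independent of $\lambda$. Hence $I_j$ has an expansion \eqref{eq:period} whose coefficients are holomorphic in $\lambda$, and it may be differentiated term by term. By (a), only exponents $\beta\geq a>1$ occur.

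For $\beta\neq1$, the operator $\partial_s$ is injective on $s^{\beta-1}\C[\log s]$. Therefore \eqref{eq:trans} shows, by induction on $j$, that only exponents $\beta\geq a+j$ occur in $I_j$. This holds for every $\gamma$. Thus $g^k\,dx$ has order at least $a+k>m-a\geq m-\al(G_\lambda)$, and (b) gives $g^k\in J(G_\lambda)$.
\end{proof}

\section{Proof of Main Results}

\subsection{Some reductions}\label{subsec:red}
We deduce Theorem~\ref{thm:main} from the following weaker estimate.

\begin{thm}\label{thm:weak}
In Setting~\ref{set}, let $M\geq2$ be an integer different from all the numbers $\ord_tu_p$. If $C=\{p\mid\ord_tu_p>M\}$ is a non-empty proper subset, then
\[
h(C)\leq(c(f)+1)M+1.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:weak}]
Put $\delta=\delta(C)$, a positive integer. The condition $\ord_t(u_p-u_{p'})>\delta$ defines an equivalence relation on the critical arcs, and $C$ is a union of equivalence classes. Since $e_C$ is the sum of their idempotents, it is enough to show that each class has pole order at most $c(f)\delta$. Subtracting one of the critical values from $F$, we may thus assume that
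\begin{equation}\label{eq:class}
C=\{p\mid\ord_tu_p>\delta\}.
\end{equation}

Substitute $t^N$ for $t$, with $N\geq2$. This multiplies $h(C)$ and all the orders by $N$. The critical values now have order at least $N\delta+N$ on $C$ and at most $N\delta$ off $C$. Theorem~\ref{thm:weak} with $M=N\delta+1$ gives $Nh(C)\leq(c(f)+1)(N\delta+1)+1$. Letting $N\to\infty$, we see that \eqref{eq:class} implies
\begin{equation}\label{eq:plusone}
h(C)\leq(c(f)+1)\delta.
\end{equation}

We remove the extra term by taking tensor powers. For $r\geq1$ and general $a_1,\dots,a_r\in\C^*$, consider
\[
F^{(r)}:=a_1F(x^{(1)},t)+\dots+a_rF(x^{(r)},t),
\]
where the $x^{(j)}$ are disjoint sets of variables. By (c), this is a deformation of a germ $f^{(r)}$ with $c(f^{(r)})=r\,c(f)$. Its Jacobian algebra is the $r$-th tensor power of $A$ over $\C\{t\}$. Its critical arcs are the tuples $(p_1,\dots,p_r)$, with values $\sum_ja_ju_{p_j}$.

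Since the $a_j$ are general, such a value has order $\min_j\ord_tu_{p_j}$. Hence the set \eqref{eq:class} for $F^{(r)}$ is $C^r$, and its idempotent is $e_C^{\otimes r}$. The element $t^{h(C)}e_C$ is non-zero in $A/tA$, so its $r$-th tensor power is non-zero modulo $t$. Thus $h(C^r)=r\,h(C)$. Applying \eqref{eq:plusone} to $F^{(r)}$, we get
\[
r\,h(C)\leq(r\,c(f)+1)\delta.
\]
We conclude by letting $r\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}

\subsubsection{}
For $\lambda\in\C^*$, let $G_\lambda:=F(x,t)-\lambda t^M$, a germ in $n+1$ variables. Its Jacobian algebra is $A/(\partial_tF-\lambda Mt^{M-1})$. The length of this quotient is the order of the determinant of multiplication by $\partial_tF-\lambda Mt^{M-1}$ on $A$. By Section~\ref{subsec:alg}, it equals
\[
\sum_p\mu_p\ord_t(u_p'-\lambda Mt^{M-1})=\sum_p\mu_p\big(\min\{\ord_tu_p,M\}-1\big).
\]
This number is finite and independent of $\lambda$. It is positive because $C\neq\emptyset$ and $M\geq2$.

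Since $G_\lambda|_{t=0}=f$, the Restriction Theorem gives $\al(G_\lambda)\geq\al(f)$. Put $k:=\lfloor c(f)\rfloor+2$, so that $k>n+1-2\al(f)$. By Lemma~\ref{lem:prep}, for infinitely many $\lambda$ we have
\begin{equation}\label{eq:member}
t^{kM}\in(\partial_tF-\lambda Mt^{M-1})\cdot A.
\end{equation}

\subsubsection{}
Let $\theta:=\partial_tF/(Mt^{M-1})\in A[t^{-1}]$ and $L:=(k-1)M+1$. Then \eqref{eq:member} says that
\begin{equation}\label{eq:resolvent}
t^L(\lambda-\theta)^{-1}\in A.
\end{equation}
The eigenvalue of $\theta$ at $p$ has order $\ord_tu_p-M$. This is positive for $p\in C$ and negative for $p\notin C$. Let $\theta_-$ be the inverse of $\theta$ in the factor $(1-e_C)A[t^{-1}]$.

An endomorphism whose eigenvalues all have positive order has powers tending to zero $t$-adically, by the Cayley--Hamilton theorem. In $A\otimes_{\C\{t\}}\C(\!(t)\!)$ we therefore have
\[
(\lambda-\theta)^{-1}=\sum_{j\geq0}\lambda^{-j-1}\theta^je_C-\sum_{j\geq0}\lambda^j\theta_-^{\,j+1}.
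\]
Multiply by $t^L$ and reduce modulo $A\otimes_{\C\{t\}}\C[[t]]$. Only finitely many terms survive, so the result is a Laurent polynomial in $\lambda$ with coefficients in a complex vector space. By \eqref{eq:resolvent} it has infinitely many zeros, hence all its coefficients vanish.

The coefficient of $\lambda^{-1}$ is the class of $t^Le_C$. Thus $h(C)\leq L\leq(c(f)+1)M+1$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:sharp}}
The upper bound for $\kappa(f)$ is \eqref{eq:hess}. We prove the lower bound.

\subsubsection{}
The invariant $\kappa(f)$ does not depend on the coordinates, since a change of coordinates multiplies the Hessian at a critical point by a unit. It is also unchanged by stabilization. Indeed, a deformation of $f$ can be stabilized. Conversely, given a deformation $\widetilde F(x,z,t)$ of $f+\sum z_i^2$, we solve $\partial_z\widetilde F=0$ for $z$ and substitute. This gives a deformation of $f$ with the same critical values, and with the same Hessians up to units.

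It is therefore enough to show that
\begin{equation}\label{eq:goal}
\kappa(f)\geq n-2\sum_iw_i
\end{equation}
for all \emph{admissible} weights, that is, positive weights for which every monomial of $f$ has weight at least $1$.

By finite determinacy, we may add general multiples of high powers of the variables to $f$, keeping $w$ admissible. So we may assume that a power of each variable occurs in $f$. The admissible weights then form a closed rational polyhedron contained in the open positive orthant. We may assume that $w$ is a rational point of this polyhedron at which $\sum_iw_i$ is minimal, and that $w_1\geq\dots\geq w_n$.

\begin{lem}\label{lem:pair}
We have $w_i+w_{n+1-i}\leq1$ for all $i$.
\end{lem}

\begin{proof}
Suppose that this fails for some $i\leq n+1-i$. Then $w_i>1/2$. Subtract a small $\epsilon>0$ from the first $i$ weights and add $\epsilon$ to the last $i-1$ weights. This decreases the sum, so it is enough to check that the new weights are admissible.

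The weights of the monomials form a discrete set. Hence, for small $\epsilon$, all monomials of weight greater than $1$ keep this property. Consider a monomial of $f$ of weight exactly $1$ that is divisible by some $x_j$ with $j\leq i$. It has degree at least $2$, and each of its other factors has weight at most $1-w_i<w_{n+1-i}$. These factors are thus among the last $i-1$ variables, and the weight of the monomial does not decrease. The weight of any other monomial does not decrease either.
\end{proof}

\subsubsection{}
Let $q$ be a positive integer such that all $a_i:=qw_i$ are integers. Consider
\[
F:=f+\sum_{i\leq j}\lambda_{ij}\,t^{c_{ij}}x_ix_j,\qquad c_{ij}:=\max\{1,\ q+1-a_i-a_j\},
\]
with $\lambda=(\lambda_{ij})$ general. The constant arc $0$ is critical, with value $0$. We allow the other arcs to be Puiseux series, since the ratio defining $\kappa(f)$ is invariant under base change.

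Put $\overline F(y,t):=t^{-q}F(t^{a_1}y_1,\dots,t^{a_n}y_n,t)$. Its Hessian matrix at $y=0$ has the form $B=B_f+tB_\lambda$. Here $B_f$ and $B_\lambda$ have entries in $\C[t]$, the matrix $B_f$ is independent of $\lambda$, and $B_\lambda$ is linear in $\lambda$.

The matrix $B_\lambda|_{t=0}$ is the general symmetric matrix supported on the positions with $w_i+w_j\leq1$. By Lemma~\ref{lem:pair}, these include the antidiagonal, so its determinant is a non-zero form of degree $n$ in $\lambda$. This form is the part of degree $n$ of the coefficient of $t^n$ in $\det B$. Hence, for general $\lambda$,
\begin{equation}\label{eq:detB}
0\leq\ord_t\det B\leq n.
\end{equation}
In particular the arc $0$ is non-degenerate, and
\begin{equation}\label{eq:hlow}
\ord_t\Hess F(0,t)=\ord_t\det B+nq-2\sum_ia_i\geq q\Big(n-2\sum_iw_i\Big).
\end{equation}

\subsubsection{}
We claim that, for a suitable such $\lambda$, every critical arc $p\neq0$ satisfies
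\begin{equation}\label{eq:gapbound}
\ord_tu_p\leq q+2n+1.
\end{equation}

The relative critical locus is finite over the space of $(t,\lambda)$ near $t=0$. Near a general point of $\{t=0\}$, its reduction is unramified away from $t=0$. After extracting a root of $t$, the critical arcs therefore depend holomorphically on $\lambda$. Choose $\lambda$ so that all the $u_p$ have their generic orders in $t$. Differentiating in $\lambda$ does not decrease the generic order, and $\partial u_p/\partial\lambda_{ii}=t^{c_{ii}}p_i^2$. Thus
\begin{equation}\label{eq:envelope}
\ord_tu_p\leq c_{ii}+2b_i\quad\text{for all } i,\qquad\text{where } b_i:=\ord_tp_i\in(0,\infty].
\end{equation}

Suppose that \eqref{eq:gapbound} fails for some $p\neq0$. Call the index $i$ \emph{light} if $2a_i\leq q$, and \emph{heavy} otherwise. By \eqref{eq:envelope},
\begin{equation}\label{eq:lh}
b_i-a_i>n\ \text{ if $i$ is light},\qquad b_i>q/2+n\ \text{ if $i$ is heavy}.
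\end{equation}
Let $\overline p_i:=t^{-a_i}p_i$ and $e:=\min_i(b_i-a_i)$, which is finite. By \eqref{eq:detB}, the entries of $B^{-1}$ have order at least $-n$. So some component of $B\overline p$ has order at most $e+n$.

On the other hand, $\overline p$ is a critical point of $\overline F$. The $k$-th component of $B\overline p$ is thus a sum of terms indexed by the monomials $x^m=x_kx^{m'}$ of $f$ of degree at least $3$. The term of $x^m$ has order
\[
\big(\langle a,m\rangle-q\big)+\langle b-a,m'\rangle=a_k-q+\langle b,m'\rangle.
\]
These orders tend to infinity with the degree of $x^m$. We check that each of them exceeds $e+n$. Note that $\langle a,m\rangle\geq q$ and that $x^{m'}$ has at least two factors, counted with multiplicity.

If at most one factor of $x^{m'}$ is heavy, we use the left-hand side. One factor contributes at least $e$, and the remaining ones are light and contribute more than $n$ each. If $x^{m'}$ has two heavy factors $x_i$ and $x_j$, we use the right-hand side. By \eqref{eq:lh} it is at least
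\[
-q+b_i+b_j\geq-q+(a_i+e)+b_j>e+n.
\]
So every component of $B\overline p$ has order greater than $e+n$. This contradiction proves \eqref{eq:gapbound}.

\subsubsection{}
By Lemma~\ref{lem:pair}, we have $n-2\sum_iw_i\geq0$. Hence \eqref{eq:hlow} and \eqref{eq:gapbound} give
\[
\kappa(f)\geq\frac{q}{q+2n+1}\Big(n-2\sum_iw_i\Big).
\]
Letting $q\to\infty$ proves \eqref{eq:goal}, and with it the first assertion of the theorem.

It follows that $\al(f)\leq\nu(f)$ always, and that \eqref{eq:formula} holds as soon as $\nu(f)\leq\al(f)$. This last inequality is known in the following cases.
\begin{itemize}
\item For a semi-quasihomogeneous germ, $\al(f)$ is the sum of the normalized weights \cite{AGV}.
\item For a convenient Newton non-degenerate germ, $\al(f)=1/t_0$, where $(t_0,\dots,t_0)$ lies on the boundary of the Newton polyhedron \cite{EL,Sai88}. A facet containing this point is compact, and it gives admissible weights with sum $1/t_0$.
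\item For $n=2$, we have $\al(f)\leq1$, so $\al(f)$ is the log canonical threshold. By a theorem of Varchenko, this is the infimum of $w_1+w_2$ over all coordinates and admissible weights; see \cite[Chapter~6]{KSC}.
\end{itemize}
By (c), the inequality $\nu\leq\al$ passes to sums in disjoint sets of variables, since we can concatenate the weights. Finally, both $\kappa$ and $c$ are invariant under stable equivalence. \hfill$\square$

\subsection{Proof of Corollary~\ref{cor:uniform}}
Enlarge the family by adding all linear functions of $x$. Then $F(\cdot,y)$ has $\mu$ non-degenerate critical points with distinct values for $y$ outside a hypersurface. It is enough to treat these $y$. Indeed, under a small perturbation of $y$, a set $C$ splits into a set of nearby critical points, and both the sum of the residues and the gap vary continuously.

Let $W\subset\C^l\times(\C^n)^\mu$ be the closure of the set of tuples $(y,p_1,\dots,p_\mu)$, where $y$ is as above and the $p_i$ are its critical points in some order. This is an analytic germ, finite over $(\C^l,0)$. Put $u_i=F(p_i,y)$. Fix a non-empty proper subset $I\subset\{1,\dots,\mu\}$ and consider the meromorphic function
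\[
\rho:=\sum_{i\in I}\frac{g(p_i,y)}{\Hess F(p_i,y)}
\]
on $W$. We may discard the components on which $\rho$ vanishes identically.

Choose a resolution $\widetilde W\to W$ on which $\rho$ and all the differences $u_i-u_j$, for $i\neq j$, are locally units times Laurent monomials. By properness, it suffices to work near a point over the origin. There we have coordinates $z$ in which, up to units, $\rho=z^{-r}$ and $u_i-u_j=z^{m_{ij}}$.

For $b\in\Z_{>0}^l$, the arc $z=(t^{b_1},\dots,t^{b_l})$ defines a deformation of $f$ with $\mu$ distinct critical values. Along it, $\rho=\Res(e_C\,g)$ with $C=\{p_i\mid i\in I\}$. Theorem~\ref{thm:main} gives
\[
\langle b,r\rangle\leq c(f)\max_{i\in I,\ j\notin I}\langle b,m_{ij}\rangle.
\]
By homogeneity and continuity, this holds for all real $b\geq0$. By the minimax theorem, there is a convex combination $\overline m$ of these $m_{ij}$ such that $r\leq c(f)\,\overline m$ in each coordinate. When all $|z_k|\leq1$, we obtain
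\[
|z^{-r}|\leq\Big(\prod_k|z_k|^{\overline m_k}\Big)^{-c(f)}\leq\Big(\min_{i\in I,\ j\notin I}|z^{m_{ij}}|\Big)^{-c(f)}.
\]
This is the required estimate, since there are only finitely many subsets $I$. \hfill$\square$

\subsection{Proof of Corollary~\ref{cor:poly}}
We have $\al(f)=n/d$, so $c(f)=n(d-2)/d$. Apply Corollary~\ref{cor:uniform} with $g=1$ to the family of all polynomials with leading form $f$. Each of them has $(d-1)^n=\mu$ critical points, counted with multiplicity. So all of these lie near the origin when the lower order terms are small, and the inequality holds for such polynomials.

For arbitrary $P$, put $P_\epsilon(x):=\epsilon^dP(x/\epsilon)$, which tends to $f$ as $\epsilon\to0$. Passing from $(P,p)$ to $(P_\epsilon,\epsilon p)$ multiplies the Hessian by $\epsilon^{n(d-2)}$ and the gap by $|\epsilon|^d$. The inequality is therefore unchanged, and so it holds for $P$.

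Finally, apply the same scaling to a polynomial with $\mu$ distinct critical values. Letting $\epsilon\to0$ excludes every smaller exponent, and letting $\epsilon\to\infty$ excludes every larger one. \hfill$\square$

\end{document}
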